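\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\const}{\operatorname{const}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wM}{\widetilde M}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Random separators and macroscopic scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Braun and Sauer proved that the simplicial volume of a closed Riemannian manifold is at most its volume times a constant, which depends only on the dimension and on an upper bound for the volumes of $1$-balls in the universal cover. We give a short proof. It consists of a counting argument for random vertex sets in a graph, modelled on the separating sets of Papasoglu and Alpert, and an explicit formula for a cycle. The same cycle yields the theorems of Braun and Sauer on rationally essential manifolds and on $\ell^2$-Betti numbers.
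\end{abstract}
\maketitle

\section{Introduction}

\subsection{Results}
A lower bound on scalar curvature says that very small balls do not have too much volume. One can ask instead that the balls of radius~$1$ in the universal cover do not have too much volume. This macroscopic hypothesis gives no control on the curvature, and yet it restricts the topology. Our aim is a short proof of the following instance, the main theorem of Braun and Sauer~\cite[Theorem~1.1]{BS}.

\begin{theorem}\label{thm:main}
Let $M$ be a closed Riemannian manifold of dimension $n\ge1$ whose universal cover contains no $1$-ball of volume greater than $V_1$. Then its simplicial volume satisfies
\[ \|M\|\le \const(n)\cdot V_1\cdot\vol(M), \]
where $\const(n)$ depends only on~$n$.
\end{theorem}

Guth~\cite{Guth} proved an inequality of this type for manifolds that admit a hyperbolic metric. Braun and Sauer treated all closed manifolds, with an unspecified dependence on~$V_1$. The linear dependence is due to Alpert~\cite{Alpert}, who found a second proof and the constant $16^n(n!)^2$. Building on her work, Zhang~\cite{Zhang} replaced $V_1$ by $\log^n(e+V_1)$ when the systole exceeds~$2$. We make no attempt to improve constants.

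Our argument also gives the other two principal results of Braun and Sauer \cite[Theorems~1.3 and~1.4]{BS}. In both, $M$ is a closed connected oriented Riemannian $n$-manifold with fundamental group $\Gamma$, universal cover $\wM$ and classifying map $c\colon M\to B\Gamma$.

\begin{theorem}\label{thm:essential}
If $c_*[M]\neq0$ in $H_n(B\Gamma;\bbQ)$, then for every $r>0$ some $r$-ball in $\wM$ has volume greater than $\delta(n)\cdot r^n$, where $\delta(n)>0$ depends only on~$n$.
\end{theorem}

\begin{theorem}\label{thm:l2}
If all $1$-balls in $\wM$ have volume at most $V_1$, then the von Neumann rank of $c_*[M]$ is at most $\const(n)\cdot V_1\cdot\vol(M)$. For aspherical $M$ the same bound holds for every $\ell^2$-Betti number and for $|\chi(M)|$.
\end{theorem}

We do not treat the additional result of~\cite{BS} on integral foliated simplicial volume.

\subsection{Comment on the proof}
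Braun and Sauer carry Guth's good covers, rectangular nerves and deformation arguments over to $X\times\wM$, where $X$ is a Cantor set with a free measure preserving $\Gamma$-action. The idea of letting an invariant measure stand in for the finite covers in Guth's proof is theirs, and we keep it.

The simplest earlier proof known to us, and the closest to ours, is Alpert's. Using the method of Papasoglu~\cite{Pap1} (see also~\cite{Nab}), she builds a filtration $Z_n\supset\dots\supset Z_0$ by nearly area-minimizing separating polyhedra. She bounds $\|M\|$ by the size of $Z_0$, and the size of $Z_0$ by the volume. We follow this outline. In particular, inequality~\eqref{eq:growth} is a discrete form of \cite[Lemma~7]{Alpert}, and the idea of applying it with two different radii is hers. Minimal separating sets in graphs, without a group action, appear in~\cite{Pap2}.

Much of the work in~\cite{Alpert} goes into keeping the $Z_k$ within a class of polyhedra that can be cut, measured and triangulated. This takes smoothed distance functions, transversality, the coarea inequality and triangulations of Whitney stratified sets, and the construction must then be made equivariant on $X\times\wM$. Three changes make all of this unnecessary.

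\begin{enumerate}
\item Our $Z_k$ are subsets of a fine net in $\wM$, with no dimension or regularity. The coarea inequality becomes the disjointness of concentric spheres in a graph. The mesh of the net cancels from the final estimate.
\item We do not fix an action in advance. We minimize over all invariant probability measures on the compact space of filtrations. The minimum is attained, so there are no error terms.
\item We do not triangulate the filtration. We merge the functions of a partition of unity along the components of the sets $Z_{k+1}\setminus Z_k$. Away from $Z_0$ at most $n$ of the merged functions are non-zero near any point, so every wedge product of $n$ of their differentials vanishes there.
\end{enumerate}

These wedge products are turned into a cycle by Whitney's elementary forms~\cite{Whitney}. This step is a variant of Gromov's smoothing technique \cite[Section~2.4]{Gromov}, which Balacheff and Karam~\cite{BK} applied to volumes of balls. Apart from textbook facts, the proof of Theorem~\ref{thm:main} quotes only Gromov's mapping theorem, on which both earlier proofs also rely.

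\subsection{Structure of the proof}
Section~\ref{sec:prelim} replaces $\wM$ by a graph. In Section~\ref{sec:volume} we find a random filtration of this graph for which $Z_0$ is sparse. Section~\ref{sec:cycle} converts the filtration into a cycle and proves Theorems~\ref{thm:main} and~\ref{thm:essential}. Section~\ref{sec:l2} is needed only for Theorem~\ref{thm:l2}.

\section{Preliminaries}\label{sec:prelim}

In~\ref{sub:net} we choose a net and a partition of unity, and in~\ref{sub:random} we recall a double counting identity.

Volume and simplicial volume are additive over components, and both double on passing to the orientation cover. So we assume throughout that $M$ is connected and oriented. We keep the notation $\Gamma$, $c$, $V_1$ from above. We write $a\lesssim b$ if $a\le Cb$ for a constant $C$ that depends only on~$n$. Open balls in $\wM$ are denoted by $U(p,r)$.

\subsection{A net and its graph}\label{sub:net}
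For a positive integer $s$ put
\[ R=ns,\qquad \eps=\frac1{9R}. \]
Fix $s$ so large that $5\eps$ is less than the injectivity radius of $M$, and that every ball of radius $r\le5\eps$ in $\wM$ has between half and twice the volume of a Euclidean $r$-ball. The number $s$ depends on $M$, but no implied constant will depend on~$s$.

Let $\Lambda\subset\wM$ be the preimage of a maximal $\eps$-separated subset of $M$. The balls $U(v,\eps)$, $v\in\Lambda$, cover $\wM$, and the balls $U(v,\eps/2)$ are disjoint. The group $\Gamma$ acts freely on $\Lambda$. Let $F\subset\Lambda$ be a set of orbit representatives.

We make $\Lambda$ a graph by joining distinct points at distance less than $4\eps$. For an integer $r\ge0$ let $B(v,r)$ and $S(v,r)$ be the sets of vertices whose graph distance from $v$ is at most $r$ and exactly $r$, respectively. Put $W=\max_v|B(v,2R)|$. Then
\begin{equation}\label{eq:packing}
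|F|\lesssim s^n\vol(M),\qquad W\lesssim s^nV_1,\qquad |B(v,1)|\lesssim1 .
\end{equation}
Indeed, the $\eps/2$-balls around the points of $F$, of $B(v,2R)$ and of $B(v,1)$ embed disjointly in $M$, in $U(v,1)$ and in $U(v,5\eps)$, respectively.

For $p\in\wM$ let $\Lambda_p=\Lambda\cap U(p,2\eps)$. Any two distinct points of $\Lambda_p$ are adjacent, so $|\Lambda_p|\lesssim1$. Fix once and for all a smooth function $\theta\colon[0,\infty)\to[0,1]$ which is $1$ on $[0,1]$ and $0$ on $[3/2,\infty)$, and set
\[ h_v=\theta\bigl(\dist(v,\cdot)/\eps\bigr),\qquad \varphi_v=h_v\Big/\sum_{w\in\Lambda}h_w . \]
The $\varphi_v$ form a smooth equivariant partition of unity. Near $p$ only those with $v\in\Lambda_p$ can be non-zero. Since the denominator is at least $1$, we have
\begin{equation}\label{eq:gradient}
\sum_{v}|d\varphi_v|\le2\sum_v|dh_v|\lesssim\eps^{-1}.
\end{equation}

\subsection{Invariant random subsets}\label{sub:random}
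Let $Z\subset\Lambda$ be a random subset whose law is $\Gamma$-invariant. Its \emph{density} is
\[ \rho(Z)=\sum_{v\in F}\bbP(v\in Z). \]
We compare densities by the mass transport principle (see~\cite{BLPS}). Suppose that $f\colon\Lambda\times\Lambda\to\bbR$ is invariant under the diagonal action and vanishes on pairs that are sufficiently far apart. Then
\begin{equation}\label{eq:transport}
\sum_{v\in F}\sum_{w\in\Lambda}f(v,w)=\sum_{w\in F}\sum_{v\in\Lambda}f(v,w),
\end{equation}
because each side has exactly one term for each $\Gamma$-orbit of pairs.

\section{Volume estimates}\label{sec:volume}

This section is about the graph $\Lambda$ alone. We choose a random filtration in~\ref{sub:minimal} and estimate the density of its smallest term in~\ref{sub:density}.

\subsection{Minimal random filtrations}\label{sub:minimal}
The components of a set of vertices are those of the subgraph it induces.

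\begin{definition}
A \emph{separating filtration} is a chain of sets
\[ \Lambda=Z_n\supset Z_{n-1}\supset\dots\supset Z_0 \]
such that every component of each of the $n$ \emph{layers} $Z_{k+1}\setminus Z_k$ has at most $W$ vertices. Layers may be empty.
\end{definition}

A violation of these conditions is visible on finitely many vertices. So the separating filtrations form a closed $\Gamma$-invariant subset $\Omega$ of the compact metrizable space $(\{0,1\}^\Lambda)^n$. The filtration with all $Z_k=\Lambda$ is a fixed point. Hence the invariant Borel probability measures on $\Omega$ form a non-empty weak-$*$ compact set, and each $\rho(Z_k)$ is a continuous function on this set.

Minimize $\rho(Z_{n-1})$, then minimize $\rho(Z_{n-2})$ among the minimizers, and so on down to $\rho(Z_0)$. From now on $(Z_k)$ is a random filtration whose law is such a successive minimizer. We also give every vertex a \emph{label}, uniformly distributed in $[0,1]$. The labels are independent of each other and of the filtration. Almost surely they are distinct.

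\begin{lemma}\label{lem:sphere}
Almost surely, for all $v\in\Lambda$ and all integers $0\le k<n$ and $0\le r\le2R$,
\begin{equation}\label{eq:sphere}
|Z_k\cap B(v,r)|\le|Z_{k+1}\cap S(v,r)|.
\end{equation}
\end{lemma}

\begin{proof}
Fix $k$ and $r$, and call $v$ \emph{bad} if \eqref{eq:sphere} fails. Let $A$ be the set of bad vertices $v$ whose label exceeds all other labels in $B(v,2r)$. The balls $B(v,r)$, $v\in A$, are disjoint, and
\[ \bbP(v\in A)=\bbP(v\text{ is bad})\big/|B(v,2r)|. \]
Define
\[ Z_k'=\Bigl(Z_k\setminus\bigcup_{v\in A}B(v,r)\Bigr)\cup\bigcup_{v\in A}\bigl(Z_{k+1}\cap S(v,r)\bigr). \]
Put $Z_j'=Z_j$ for $j>k$ and $Z_j'=Z_k'$ for $j<k$.

A component of $Z_{k+1}\setminus Z_k'$ avoids the spheres $S(v,r)$, $v\in A$. So it either lies in one of the corresponding balls or misses all of them. In the second case it is a connected subset of $Z_{k+1}\setminus Z_k$. In both cases it has at most $W$ vertices. The other layers are unchanged or empty. Thus $(Z_j')$ is a separating filtration. Its law is invariant, since it is an equivariant Borel function of $(Z_j)$ and the labels. By minimality, $\rho(Z_k')\ge\rho(Z_k)$.

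Now apply \eqref{eq:transport} to
\[ f(v,w)=\bbE\bigl[1_{v\in A}\cdot1_{w\in B(v,r)}\cdot(1_{w\in Z_k}-1_{w\in Z_k'})\bigr]. \]
The sets $Z_k$ and $Z_k'$ agree outside our disjoint balls, so the sum of $f$ over $v$ is $\bbP(w\in Z_k)-\bbP(w\in Z_k')$. Each of these balls contains fewer points of $Z_k'$ than of $Z_k$, so the sum of $f$ over $w$ is at least $\bbP(v\in A)$. Therefore
\[ \rho(A)\le\rho(Z_k)-\rho(Z_k')\le0, \]
and every vertex is bad with probability zero.
\end{proof}

\subsection{Bounding the density of \texorpdfstring{$Z_0$}{Z0}}\label{sub:density}

\begin{theorem}\label{thm:density}
We have $\rho(Z_0)\lesssim V_1\cdot\vol(M)$. If $W<s^n$, then $Z_0$ is almost surely empty.
\end{theorem}

\begin{proof}
Summing \eqref{eq:sphere} over the radii $r+1,\dots,r+s$ gives
\[ s\cdot|Z_k\cap B(v,r)|\le|Z_{k+1}\cap B(v,r+s)|\qquad\text{if }r+s\le2R. \]
We apply this $n$ times. Since $R=ns$, almost surely
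\begin{equation}\label{eq:growth}
s^n\cdot|Z_0\cap B(v,r)|\le|B(v,r+R)|\le W\qquad\text{for all }v\in\Lambda,\ 0\le r\le R.
\end{equation}
The case $r=0$ shows that $s^n\le|B(v,R)|\le W$ for every $v\in Z_0$, which proves the second claim. Using in turn the case $r=0$, the identity \eqref{eq:transport} and the case $r=R$, we get
\[ s^n\rho(Z_0)\le\sum_{v\in F}\bbP(v\in Z_0)\,|B(v,R)|=\sum_{w\in F}\bbE\,|Z_0\cap B(w,R)|\le\frac{|F|\cdot W}{s^n}. \]
The first claim follows from \eqref{eq:packing}.
\end{proof}

\section{From volume to simplicial volume}\label{sec:cycle}

In~\ref{sub:forms} we attach differential forms to the filtration. Their integrals are the coefficients of a cycle, as we show in~\ref{sub:cycle}. The proofs of Theorems~\ref{thm:main} and~\ref{thm:essential} are completed in~\ref{sub:conclusion}.

\subsection{A random partition of unity}\label{sub:forms}
Let $\pi\colon\Lambda\to\Lambda$ be the random map that fixes $Z_0$ pointwise and collapses each component of each layer to its vertex of largest label. For $u\in\Lambda$ and $\tau=(u_0,\dots,u_k)\in\Lambda^{k+1}$ put
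\[ \psi_u=\sum_{v\in\pi^{-1}(u)}\varphi_v,\qquad \omega_\tau=\psi_{u_0}\,d\psi_{u_1}\wedge\dots\wedge d\psi_{u_k}. \]
The $\psi_u$ form a smooth partition of unity that depends equivariantly on the filtration and the labels. Since $\pi^{-1}(u)\subset B(u,W)$, each $\psi_u$ ranges over a finite set of functions, all supported within a fixed distance of $u$. So the sums and expectations below are finite sums.

The set $\Sigma=F\times\Lambda^n$ contains exactly one element of each $\Gamma$-orbit in $\Lambda^{n+1}$. For $\tau\in\Sigma$ consider the random number
\[ b_\tau=\int_{\wM}\omega_\tau . \]

\begin{lemma}\label{lem:coefficients}
Both $\sum_{\tau\in\Sigma}\bbE|b_\tau|$ and $\sum_{\tau\in\Sigma}\bbP(b_\tau\ne0)$ are $\lesssim\rho(Z_0)$.
\end{lemma}

\begin{proof}
Let $\tau\in\Sigma$, and suppose that $\omega_\tau$ is non-zero at $p$. Near $p$ only the $\psi_u$ with $u\in\pi(\Lambda_p)$ can be non-zero, so all entries of $\tau$ lie in $\pi(\Lambda_p)$. The differentials of these functions at $p$ have sum zero, and $n$ of them are linearly independent. Hence $|\pi(\Lambda_p)|\ge n+1$. But the points of $\Lambda_p$ are pairwise adjacent, so $\Lambda_p$ meets at most one component of each of the $n$ layers. It must therefore contain a point $z\in Z_0$. Then $p\in U(z,2\eps)$ and $\Lambda_p\subset B(z,1)$.

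Let $m_\tau$ be the number of $z\in Z_0$ such that all entries of $\tau$ lie in $\pi(B(z,1))$. We have shown that $\omega_\tau$ vanishes outside a union of $m_\tau$ balls of radius $2\eps$. By \eqref{eq:gradient} we have $|\omega_\tau|\lesssim\eps^{-n}$. Thus $|b_\tau|\lesssim m_\tau$, and $m_\tau\ge1$ whenever $b_\tau\ne0$.

Finally, a point $z\in Z_0$ is counted by at most $|B(z,1)|^{n+1}\lesssim1$ tuples. Let $f(u,z)$ be the expectation of $1_{z\in Z_0}$ times the number of tuples in $\pi(B(z,1))^{n+1}$ with first entry $u$. Then \eqref{eq:transport} gives $\sum_{\tau\in\Sigma}\bbE m_\tau\lesssim\rho(Z_0)$.
\end{proof}

\subsection{A cycle in the classifying space}\label{sub:cycle}
Consider the $\Delta$-complex whose $k$-simplices are all tuples in $\Lambda^{k+1}$, with faces given by omitting entries. It is contractible, and $\Gamma$ permutes its simplices freely. We take it as our model of $E\Gamma$ and put $B\Gamma=\Gamma\backslash E\Gamma$. A tuple $\tau$ is thereby a singular simplex of $E\Gamma$. Let $\bar\tau$ be its image in $B\Gamma$.

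\begin{lemma}\label{lem:cycle}
The chain $\sum_{\tau\in\Sigma}\bbE(b_\tau)\,\bar\tau$ is a cycle that represents $c_*[M]\in H_n(B\Gamma;\bbR)$.
\end{lemma}

\begin{proof}
For a smooth singular $k$-simplex $\sigma$ in $\wM$ put
\begin{equation}\label{eq:chainmap}
\Psi(\sigma)=\sum_{\tau\in\Lambda^{k+1}}\bbE\Bigl(\int_\sigma\omega_\tau\Bigr)\,\tau\ \in C_k(E\Gamma;\bbR).
\end{equation}
The map $\Psi$ is equivariant because the joint law of the filtration and the labels is invariant. In degree $0$ it preserves the sum of coefficients. Let $k\ge1$. In $\partial\Psi(\sigma)$, for each $i\ge1$ the faces that omit $u_i$ cancel, since $\sum_ud\psi_u=0$. Since $\sum_u\psi_u=1$, the faces that omit $u_0$ give
\[ \partial\Psi(\sigma)=\sum_{u_1,\dots,u_k}\bbE\Bigl(\int_\sigma d\psi_{u_1}\wedge\dots\wedge d\psi_{u_k}\Bigr)\,(u_1,\dots,u_k). \]
By Stokes' theorem this equals $\Psi(\partial\sigma)$. So $\Psi$ is a chain map.

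Two chain maps from a non-negative complex of free modules to a resolution are chain homotopic if they agree on $H_0$ \cite[Lemma~I.7.4]{Brown}. The smooth real chains of $\wM$ are free over $\bbR[\Gamma]$, and $C_*(E\Gamma;\bbR)$ is a resolution of $\bbR$. Hence $\Psi$ is equivariantly homotopic to the chain map induced by an equivariant lift $\tilde c\colon\wM\to E\Gamma$ of $c$. After passing to $\Gamma$-coinvariants, it therefore induces $c_*$ in homology.

Represent $[M]$ by the fundamental cycle of a smooth triangulation, and lift each of its $n$-simplices to $\wM$. Up to a null set, the lifts form a fundamental domain $D$. So $c_*[M]$ is represented by $\sum_{\tau\in\Lambda^{n+1}}\bbE(\int_D\omega_\tau)\,\bar\tau$. The orbit of $\tau\in\Sigma$ contributes to $\bar\tau$ the coefficient
\[ \sum_{\gamma\in\Gamma}\bbE\int_D\omega_{\gamma\tau}=\sum_{\gamma\in\Gamma}\bbE\int_{\gamma^{-1}D}\omega_\tau=\bbE(b_\tau).\qedhere \]
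\end{proof}

\subsection{Conclusion of the proofs}\label{sub:conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Gromov's mapping theorem \cite[Section~3.1]{Gromov} says that $\|M\|$ is the infimum of the $\ell^1$-norms of the real singular cycles in $B\Gamma$ that represent $c_*[M]$. By Lemma~\ref{lem:cycle}, Lemma~\ref{lem:coefficients} and Theorem~\ref{thm:density},
\[ \|M\|\le\sum_{\tau\in\Sigma}\bbE|b_\tau|\lesssim\rho(Z_0)\lesssim V_1\cdot\vol(M).\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:essential}]
After rescaling we may assume that $r=1$. By \eqref{eq:packing} there is $\delta(n)>0$ such that $W<s^n$ whenever all $1$-balls in $\wM$ have volume at most $\delta(n)$. In that case $\rho(Z_0)=0$ by Theorem~\ref{thm:density}. By Lemma~\ref{lem:coefficients} the cycle of Lemma~\ref{lem:cycle} is then zero. So $c_*[M]$ vanishes with real coefficients, and hence with rational coefficients.
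\end{proof}

\section{From volume to \texorpdfstring{$\ell^2$}{l2}-Betti numbers}\label{sec:l2}

We deduce Theorem~\ref{thm:l2} from the second estimate of Lemma~\ref{lem:coefficients}. The argument is Schmidt's~\cite{Schmidt}, in the form given in \cite[Section~3.3]{BS}. We repeat it because our coefficients are not integers.

Let $L(\Gamma)$ be the group von Neumann algebra. Let $I_k$ be the image of the cap product with $c_*[M]$, viewed as a map $H^k(\Gamma;L(\Gamma))\to H_{n-k}(\Gamma;L(\Gamma))$. The \emph{von Neumann rank} of $c_*[M]$ is $\sum_{k=0}^n\dim_{L(\Gamma)}I_k$. Here $\dim$ is L\"uck's dimension, which is additive in short exact sequences \cite[Chapter~6]{Lueck}.

Let $X=\Omega\times[0,1]^\Lambda$ be our probability space, with its measure preserving $\Gamma$-action, and let $\calA=L^\infty(X)\bar\rtimes\Gamma$ be the crossed product von Neumann algebra. We have $\dim_\calA(\calA1_Y)=\bbP(Y)$ for measurable $Y\subset X$. The functor $\calA\otimes_{L(\Gamma)}-$ is exact and preserves dimension \cite[Theorems~2.6 and~4.3]{Sauer}.

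\begin{proof}[Proof of Theorem~\ref{thm:l2}]
Write $C_*=C_*(E\Gamma;\bbR)$. If we omit the expectation in \eqref{eq:chainmap}, the same computation gives a chain map into $L^\infty(X)\otimes_\bbR C_*$ that is equivariant for the diagonal action. The target is a resolution of $L^\infty(X)$, and on $H_0$ the map agrees with $\sigma\mapsto1\otimes\tilde c\circ\sigma$. As in Lemma~\ref{lem:cycle}, the image of $c_*[M]$ in $H_n(\Gamma;L^\infty(X))$ is therefore represented by
\[ y=\sum_{\tau\in\Sigma}b_\tau\otimes\tau . \]

Fix $k$. For a simplex $\tau$ let $\tau'$ be its front $k$-face and $\tau''$ the complementary back face. An equivariant cocycle $g\colon C_k\to L(\Gamma)$ defines a map
\[ L^\infty(X)\otimes_{\bbR[\Gamma]}C_*\to\calA\otimes_{\bbR[\Gamma]}C_{*-k},\qquad g\cap(a\otimes\tau)=g(\tau')^*a\otimes\tau'', \]
which is a chain map up to sign. For constant $a$ it is the usual cap product. By exactness, $\calA\otimes_{L(\Gamma)}I_k$ is thus the submodule of $H_{n-k}(\Gamma;\calA)$ generated by the classes of the cycles $g\cap y$. All these cycles lie in the module $\sum_{\tau\in\Sigma}\calA1_{\{b_\tau\ne0\}}\otimes\tau''$, so $\calA\otimes_{L(\Gamma)}I_k$ is a subquotient of it. By Lemma~\ref{lem:coefficients} and Theorem~\ref{thm:density},
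\[ \dim_{L(\Gamma)}I_k\le\sum_{\tau\in\Sigma}\bbP(b_\tau\ne0)\lesssim V_1\cdot\vol(M). \]
Summing over $k$ bounds the von Neumann rank. If $M$ is aspherical, Poincar\'e duality identifies $\dim_{L(\Gamma)}I_k$ with the $(n-k)$-th $\ell^2$-Betti number of $M$. The alternating sum of the $\ell^2$-Betti numbers is $\chi(M)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Alpert} H.~Alpert, \emph{Simplicial volume and $0$-strata of separating filtrations}, arXiv:2211.06362.

\bibitem{BK} F.~Balacheff and S.~Karam, \emph{Macroscopic Schoen conjecture for manifolds with nonzero simplicial volume}, Trans. Amer. Math. Soc. \textbf{372} (2019), 7071--7086.

\bibitem{BLPS} I.~Benjamini, R.~Lyons, Y.~Peres and O.~Schramm, \emph{Group-invariant percolation on graphs}, Geom. Funct. Anal. \textbf{9} (1999), 29--66.

\bibitem{BS} S.~Braun and R.~Sauer, \emph{Volume and macroscopic scalar curvature}, Geom. Funct. Anal. \textbf{31} (2021), 1321--1376; arXiv:2012.08999.

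\bibitem{Brown} K.~S.~Brown, \emph{Cohomology of groups}, Graduate Texts in Mathematics, vol.~87, Springer, 1982.

\bibitem{Gromov} M.~Gromov, \emph{Volume and bounded cohomology}, Inst. Hautes \'Etudes Sci. Publ. Math. \textbf{56} (1982), 5--99.

\bibitem{Guth} L.~Guth, \emph{Volumes of balls in large Riemannian manifolds}, Ann. of Math. (2) \textbf{173} (2011), 51--76.

\bibitem{Lueck} W.~L\"uck, \emph{$L^2$-invariants: theory and applications to geometry and $K$-theory}, Springer, 2002.

\bibitem{Nab} A.~Nabutovsky, \emph{Linear bounds for constants in Gromov's systolic inequality and related results}, Geom. Topol. \textbf{26} (2022), 3123--3142.

\bibitem{Pap1} P.~Papasoglu, \emph{Uryson width and volume}, Geom. Funct. Anal. \textbf{30} (2020), 574--587.

\bibitem{Pap2} P.~Papasoglu, \emph{Polynomial growth and asymptotic dimension}, arXiv:2107.01972.

\bibitem{Sauer} R.~Sauer, \emph{$L^2$-Betti numbers of discrete measured groupoids}, Internat. J. Algebra Comput. \textbf{15} (2005), 1169--1188.

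\bibitem{Schmidt} M.~Schmidt, \emph{$L^2$-Betti numbers of $\mathcal R$-spaces and the integral foliated simplicial volume}, PhD thesis, Universit\"at M\"unster, 2005.

\bibitem{Whitney} H.~Whitney, \emph{Geometric integration theory}, Princeton University Press, 1957.

\bibitem{Zhang} H.~Zhang, \emph{Uniform comparison of hyperbolic ball volumes on the universal cover}, arXiv:2607.10424.

\end{thebibliography}

\end{document}
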